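# Disambiguating large-margin halfspaces: the optimal VC dimension is Θ(d / log d)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourneuf, Kiladjian and Thomassé proved that the VC dimension of every disambiguation of halfspaces with a fixed margin in $\mathbb R^d$ tends to infinity with $d$. We show that the smallest possible VC dimension is $\Theta(d/\log d)$. In particular, the obvious disambiguation by halfspaces is not optimal. We also determine the dependence on the margin, up to absolute constant factors and an additive $O(\log d)$, and we prove matching bounds for Gap Hamming Distance.

## 1. Introduction

The VC dimension of a $\{0,1\}$-matrix $h$ is that of its family of rows $h_x=h(x,\cdot)$. Let $d\ge2$ and $0<\gamma<1$. A *disambiguation with margin $\gamma$* is a map $h:S^{d-1}\times S^{d-1}\to\{0,1\}$ such that
$$h_x(y)=0\ \text{ if }\langle x,y\rangle\ge\gamma,\qquad h_x(y)=1\ \text{ if }\langle x,y\rangle\le-\gamma .$$
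Let $V(d,\gamma)$ be the least VC dimension of such a map. In the notation of [BKT], these maps are the disambiguations of $M_\varepsilon^{d-1}$ with $\gamma=\cos\varepsilon$.

For $0<r<n/2$, let $W(n,r)$ be the least VC dimension of a matrix on $\{\pm1\}^n\times\{\pm1\}^n$ that equals $0$ at Hamming distance at most $r$ and $1$ at distance at least $n-r$. Both $V$ and $W$ are at least $1$.

### Previous results

The partial class of halfspaces with margin $\gamma$ has VC and Littlestone dimension at most $\gamma^{-2}$. Alon, Hanneke, Holzman and Moran [AHHM] asked whether some disambiguation keeps either parameter bounded independently of $d$. Blondal, Hatami, Hatami, Lalov and Tretiak [BHHLT] gave a negative answer for Littlestone dimension.

For VC dimension, the best result I know of is the main theorem of Bourneuf, Kiladjian and Thomassé [BKT]: for fixed $\gamma$ and $\varepsilon$,
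$$V(d,\gamma)\to\infty\quad\text{and}\quad W(n,\varepsilon n)\to\infty .$$
Their proof is Ramsey-theoretic and states no rate. Halfspaces give $V(d,\gamma)\le d$, and I know of no earlier $o(d)$ bound for fixed margin. For sign-rank, $d$ is optimal at every margin [HHM].

Frick, Hosseini and Vasileuski [FHV, Conjecture 39] conjectured that $W(n,r)\to\infty$ as $r\to\infty$, uniformly in $n$. The result of [BKT] covers $r=\Omega(n)$.

### New results

Throughout, $c,C>0$ are absolute constants that may change from line to line, and $\log$ is the natural logarithm.

**Theorem 1.** Let $d\ge2$ and $0<\gamma<1$. Put
$$K=d\log(1/\gamma),\qquad F=\min\Big\{d,\ \frac{K}{\log(2+K)}\Big\}.$$
Then
$$cF\le V(d,\gamma)\le C(F+\log d).$$
In particular, $V(d,\gamma)=\Theta_\gamma(d/\log d)$ for every fixed $\gamma$.

The two bounds match up to an absolute factor whenever $\gamma\le1-(\log d)^2/d$. For fixed margin, the "sufficiently large $d$" that forces VC dimension $k$ in [BKT] is therefore $\Theta_\gamma(k\log k)$. Every disambiguation also has Littlestone dimension $\Omega_\gamma(d/\log d)$.

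**Theorem 2.** For all $n\ge2$ and $0<r<n/2$,
$$W(n,r)\ge c\,\frac{r^2}{n\log n}.$$
For $n^{5/6}\le r\le n/4$ this is sharp up to an absolute factor. Moreover, $W(n,\varepsilon n)=\Theta_\varepsilon(n/\log n)$ for every fixed $\varepsilon\in(0,1/2)$.

This proves the conjecture of [FHV] in the range $r/\sqrt{n\log n}\to\infty$.

The main step in the spherical lower bound is a dimension-free inequality. It is an analogue, for sets of bounded VC dimension, of Borell's reverse hypercontractive inequality for product sets. Call $h:\mathbb R^d\times\mathbb R^d\to\{0,1\}$ *tame* if it is Borel and has finitely many distinct rows. Write $\mathbb E_\rho h=\mathbb E\,h(X,Y)$, where $X,Y$ are $\rho$-correlated standard Gaussian vectors.

**Theorem 3.** Let $k\ge1$. If $h$ is tame, has VC dimension at most $k$, and satisfies $\mathbb E_0h\ge1/2$, then for all $0\le\rho<1$,
$$\mathbb E_\rho h\ge\exp\Big(-\frac{Ck\log(2k)}{1-\rho}\Big).$$

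Our lower bounds are trivial when $1-\gamma=O(1/d)$ or $r=O(\sqrt n)$. They therefore do not settle the full conjecture of [FHV], or the spherical dimension conjecture of Chornomaz, Moran and Waknine [CMW].

## 2. Standard tools

Let $N(T,\delta)$ be the least number of Euclidean balls of radius $\delta$ that cover $T$. Let $D(\cdot\|\cdot)$ denote relative entropy. Besides the Sauer–Shelah lemma and Itô's formula, we use three standard facts.

**(T1) Dudley–Haussler covering bound [H].** Let $k\ge1$ and $0<\delta\le1$. Under any probability measure $\mu$, a class of measurable $\{0,1\}$-functions of VC dimension at most $k$ contains a $\delta$-net in $L^2(\mu)$, and hence in $L^1(\mu)$, of size at most $(2/\delta)^{Ck}$.

**(T2) Dudley's integral and Gaussian concentration [BLM].** If $T$ is a finite subset of the unit ball and $\xi$ is standard Gaussian, then
$$\log\mathbb E\exp\max_{v\in T}\langle v,\xi\rangle\le\tfrac12+C\int_0^1\sqrt{\log N(T,\delta)}\,d\delta .$$

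**(T3) Entropy inequalities [BLM].** We have $\mathbb E_\pi f\le D(\pi\|\mu)+\log\mathbb E_\mu e^f$. A distribution on $\{\pm1\}^m$ with coordinate means $\mu_i$ has relative entropy at least $\frac12\sum_i\mu_i^2$ with respect to the uniform distribution.

## 3. The upper bounds

We compare $\langle x,y\rangle$ with a random threshold inside the margin. The rows are placed at the leaves of a tree, and each level of the tree chooses one more digit of the threshold.

**Lemma 4.** Let $m$ be a positive multiple of $8$, let $\Lambda\ge1$ be an integer, let $\tau>0$, and put $\eta=\tau\,48^{-\Lambda}$. Let $P,Q$ be finite nonempty sets of unit vectors with
$$|P|\le2^{m\Lambda/8},\qquad(2m+1)^{1/\eta^2}\le2^{m/8},\qquad s:=2\lceil\log_2|Q|\rceil+1<2^{m/4}.$$
Then some $h:P\times Q\to\{0,1\}$ of VC dimension less than $m$ equals $0$ where $\langle x,y\rangle\ge\tau$ and $1$ where $\langle x,y\rangle\le-\tau$.

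*Proof.* **Approximating inner products.** We use the standard perceptron argument. Fix $S\subseteq Q$ with $|S|=m$. Given $x\in P$, start with $w=0$. While some $y\in S$ has $|\langle x-w,y\rangle|>\eta$, add $\eta\,\mathrm{sign}(\langle x-w,y\rangle)\,y$ to $w$.

Each step decreases $|x-w|^2$ by more than $\eta^2$, so there are at most $\eta^{-2}$ steps. Each step has $2m$ options. Hence there is a set $\mathcal N_S$ of at most $2^{m/8}$ vectors such that every $x\in P$ has an *approximant* $w\in\mathcal N_S$, meaning that $|\langle x-w,y\rangle|\le\eta$ for all $y\in S$.

**The construction.** Put $b=2^{m/8}$. Identify $P$ with a set of leaves of the complete $b$-ary tree of depth $\Lambda$. For each $y\in Q$, assign a closed interval $I_v(y)$ to every node $v$ as follows. The root gets $[-\tau,\tau]$. Every other node gets a uniformly random one of the $48$ equal closed subintervals of its parent's interval. All choices, over all nodes and all $y$, are independent.

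Set $h_x(y)=1$ exactly when $\langle x,y\rangle$ is below the midpoint of $I_x(y)$. This matrix has the prescribed entries.

**Few nodes are heavy.** Fix $S$ and $w\in\mathcal N_S$. Call $y\in S$ *active* at $v$ if $I_v(y)$ meets $[\langle w,y\rangle-\eta,\langle w,y\rangle+\eta]$. Call $v$ *heavy* if it is the root or if at least $m/2$ points are active at $v$. The intervals are nested, so the heavy nodes form a rooted subtree.

Expose the nodes one at a time, parents first. Every interval has length at least $2\eta$, so at most $3$ of the $48$ choices make a given point active. Conditionally on the past, a non-root node is therefore heavy with probability at most $2^m16^{-m/2}=2^{-m}$.

There are at most $(4b)^s$ rooted subtrees with $s$ edges, as one sees by encoding a depth-first traversal. So the probability that more than $s$ nodes are heavy is at most
$$(4b\,2^{-m})^s\le2^{-ms/2}.$$
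There are at most $|Q|^m2^{m/8}<2^{ms/2}$ pairs $(S,w)$. We may thus fix an outcome in which every pair has at most $s$ heavy nodes.

**Counting traces.** Fix $S$. For $x\in P$, choose an approximant $w$. Let $v$ be the first non-heavy node on the path from the root to $x$, or let $v=x$ if there is none. In both cases $v$ is a child of a heavy node. Given $w$, there are thus at most $sb$ possibilities for $v$.

If $v$ is a leaf, it determines the trace of $h_x$ on $S$. Otherwise fewer than $m/2$ points are active at $v$. At each inactive point $y$, the value $h_x(y)$ is determined by the side of $I_v(y)$ on which $\langle w,y\rangle$ lies. The number of traces is therefore at most
$$2^{m/8}\cdot sb\cdot2^{m/2}=s\,2^{3m/4}<2^m .$$
So $S$ is not shattered. ∎

### Upper bound in Theorem 1

**The case $\gamma\le1/2$.** We show that $V(d,\gamma)\le CF$. If $d$ is bounded or $\gamma<d^{-1/10}$, then $F\ge cd$ and halfspaces suffice. So let $d$ be large and $\gamma\ge d^{-1/10}$.

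Take $P=Q$ to be a $\gamma/4$-net of the sphere of size at most $(12/\gamma)^d\le2^{8K}$. Put
$$\tau=\gamma/2,\qquad\Lambda=\lfloor\tfrac1{10}\log_{48}d\rfloor,\qquad m=8\lceil8K/\Lambda\rceil .$$
Then $\eta^{-2}\le4d^{2/5}$, $\;cd/\log d\le m\le Cd$, and $s\le Cd\log d$. So Lemma 4 applies.

Rounding both arguments to the net changes an inner product by at most $\gamma/2$. This gives a disambiguation of VC dimension less than $m$, and $m\le CF$.

**The case $\gamma>1/2$.** If $K\ge d/8$, then $V(d,\gamma)\le V(d,1/2)\le CF$. Otherwise split the coordinates into $\nu=\min\{d,\lfloor d/(8K)\rfloor\}$ nonempty blocks of size at most $16K+1$.

For each unit vector $x$, choose a block $\Gamma$ with $|x_\Gamma|^2\ge1/\nu$. If $\langle x,\pm y\rangle\ge\gamma$, then
$$|x_\Gamma\mp y_\Gamma|^2\le2(1-\gamma)\le2K/d\le|x_\Gamma|^2/4 .$$
The angle between $x_\Gamma$ and $\pm y_\Gamma$ is then at most $\pi/6$.

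Define $h_x(y)$ by applying an optimal disambiguation with margin $1/2$ to the normalizations of $x_\Gamma$ and $y_\Gamma$. Use signs if $|\Gamma|=1$, and put $h_x(y)=0$ if $y_\Gamma=0$. This is a disambiguation with margin $\gamma$.

Its rows form a union of $\nu\le d$ classes, each of VC dimension at most $k_0=C(F+1)$. If a set of size $m\ge4k_0$ is shattered, the Sauer–Shelah lemma gives
$$2^m\le d\sum_{i\le m/4}\binom mi\le d\,2^{0.9m}.$$
Hence $V(d,\gamma)\le\max\{4k_0,10\log_2d\}$. ∎

### Upper bounds in Theorem 2

Scaling the cube onto the sphere gives $W(n,\varepsilon n)\le V(n,1-2\varepsilon)=O_\varepsilon(n/\log n)$.

Now let $n^{5/6}\le r\le n/4$. We may assume that $n$ is large. For fixed $x$, a uniform $g\in\{\pm1\}^n$ satisfies $\langle g,x\rangle\ge3r$ with probability at least $e^{-Cr^2/n}$, by the usual binomial estimate. Random sampling therefore gives a set $G$ of size at most $2^{C_0r^2/n}$, with $C_0$ absolute, that contains such a $g=g(x)$ for every $x$. If $x$ is within Hamming distance $r$ of $\pm y$, then $\langle g(x),\pm y\rangle\ge r$.

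Apply Lemma 4 with
$$P=G/\sqrt n,\quad Q=\{\pm1\}^n/\sqrt n,\quad\tau=r/n,\quad\Lambda=\lfloor\tfrac1{10}\log_{48}n\rfloor,\quad m=8\Big\lceil\frac{C_0r^2}{n\Lambda}\Big\rceil .$$
Its hypotheses hold because $\eta^{-2}\le n^{8/15}$, $\;cn^{2/3}/\log n\le m\le Cn$, and $s=2n+1$. Giving $x$ the row of $g(x)$ shows that $W(n,r)\le Cr^2/(n\log n)$. ∎

## 4. Proof of Theorem 3

We differentiate a high moment along the heat flow, in the style of the proofs of hypercontractivity by Gross and Neveu.

### Smoothing the rows

Let $h$ be tame, of VC dimension at most $k$, and let $\zeta$ be standard Gaussian. For $0\le t<1$, put
$$u_t(x,z)=\mathbb E\,h_x(z+\sqrt{1-t}\,\zeta),\qquad g_t(x,z)=\mathbb E\big[h_x(z+\sqrt{1-t}\,\zeta)\,\zeta\big],\qquad a=g/u .$$
If $h_x=0$ almost everywhere, then $u\equiv0$. We then set $a=0$, and such rows contribute nothing below. For all other rows, $u$ is positive and smooth in $(t,z)$, and
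$$\partial_tu+\tfrac12\Delta_zu=0,\qquad\nabla_zu=g/\sqrt{1-t},\qquad|g|\le1 .$$

Fix $t$ and $z$. Both $u$ and $g$ are $1$-Lipschitz functions of the row $h_x$, in the $L^2$ norm given by the law of $z+\sqrt{1-t}\,\zeta$. For $g$ this is Bessel's inequality. So $a$ is $2\alpha^{-2}$-Lipschitz on the rows with $u\ge\alpha$. By (T1), the finite set
$$\mathcal A_\alpha=\{a_t(x,z):u_t(x,z)\ge\alpha\}$$
satisfies
$$N(\mathcal A_\alpha,\delta)\le\Big(\frac2{\alpha\delta}\Big)^{Ck}\qquad(0<\alpha,\delta\le1).\tag{1}$$

Suppose that, conditionally on $X$, a process satisfies $dZ_t=\beta_t\,dt+dB_t$, where $B$ is Brownian motion. Let $p=p(t)\ge2$ be smooth. With $u$ and $a$ evaluated at $(t,X,Z_t)$, Itô's formula gives
$$\frac d{dt}\mathbb E\,u^p=\mathbb E\Big[u^p\Big(p'\log u+\frac{p\langle a,\beta_t\rangle}{\sqrt{1-t}}+\frac{p(p-1)|a|^2}{2(1-t)}\Big)\Big].\tag{2}$$
We use this only for a Brownian bridge and for a bounded drift. The quantities $u^p|\log u|$, $u^p|a|$ and $u^p|a|^2$ are at most $1$. So on compact subintervals of $[0,1)$, all terms are integrable and the stochastic integral is a martingale.

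### The differential inequality

Let $Z$ be standard Brownian motion and let $X=Z_1$. The vector $\xi=(X-Z_t)/\sqrt{1-t}$ is standard Gaussian and independent of $Z_t$. Given $X$, the process $Z$ is a bridge with drift $\beta_t=\xi/\sqrt{1-t}$. Also $\mathbb E\,u_t(X,Z_t)=\mathbb E_th$.

Put $L(t)=-\log\mathbb E\,u^p$. Let $\pi$ be the probability measure with density $e^Lu^p$, let $D$ be its relative entropy, and let $\ell=\mathbb E_\pi\log(1/u)$. Then $D,\ell\ge0$ and
$$L=D+p\ell.\tag{3}$$
With $v=-(p-1)a$, formula (2) becomes
$$(1-t)L'=(1-t)p'\ell+\frac p{p-1}\,\mathbb E_\pi\big[\langle v,\xi\rangle-\tfrac12|v|^2\big].\tag{4}$$

**Lemma 5.** There is an absolute constant $A\ge1$ such that, for every $p\ge2$,
$$\mathbb E\big[u^{Ak}e^{\langle v,\xi\rangle-|v|^2/2}\big]\le p^{Ak}.$$

*Proof.* For a finite set $T$, consider the Wills functional
$$\mathcal W(T)=\mathbb E\max_{w\in T}e^{\langle w,\xi\rangle-|w|^2/2}=(2\pi)^{-d/2}\int\max_{w\in T}e^{-|y-w|^2/2}\,dy .$$
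It is subadditive under unions and invariant under translations. We bound it by covering, as in [M].

Condition on $Z_t=z$, and let $j\ge1$ be an integer. On the event $e^{-j}<u\le e^{1-j}$, the vector $v$ lies in $T_j=-(p-1)\mathcal A_{e^{-j}}$. This set does not depend on $\xi$. By (1),
$$N(T_j,\delta)\le(2pe^j/\delta)^{Ck}\qquad(0<\delta\le1).$$

Split $T_j$ into at most $(2pe^j)^{Ck}$ pieces, each contained in a ball of radius $1$. Translate each piece into the unit ball and apply (T2). This gives $\mathcal W(T_j)\le(pe^j)^{C_1k}$, with $C_1$ absolute. The conditional expectation is therefore at most
$$\sum_{j\ge1}e^{-Ak(j-1)}(pe^j)^{C_1k}\le2(ep)^{C_1k}\le p^{Ak},$$
provided $A$ is large enough. ∎

By (T3) and Lemma 5,
$$\mathbb E_\pi\big[\langle v,\xi\rangle-\tfrac12|v|^2\big]\le D+Ak\ell+Ak\log p .$$
Choose $p(t)=2Ak/\sqrt{1-t}$. Then $(1-t)p'=p/2$ and $Ak\le p/2$. So (3) and (4) give
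$$(1-t)L'\le\frac p{p-1}\,(L+Ak\log p).$$
In the variable $s=-\log(1-t)$ we have $1/(p-1)\le e^{-s/2}$, and hence
$$\frac{dL}{ds}\le(1+e^{-s/2})L+2Ak\big(\log(2Ak)+s/2\big).$$
Jensen's inequality gives $L(0)\le2Ak\log2$. By Grönwall's inequality,
$$L\le e^{s+2}\Big(L(0)+2Ak\int_0^\infty e^{-\sigma}\big(\log(2Ak)+\sigma/2\big)\,d\sigma\Big)\le\frac{Ck\log(2k)}{1-t}.$$
Since $\mathbb E_th=\mathbb E\,u\ge\mathbb E\,u^p=e^{-L}$, Theorem 3 follows. ∎

## 5. The lower bound in Theorem 1

Take a disambiguation with margin $\gamma$ and VC dimension $k$. We do not assume that it is measurable.

Given $\gamma'\in(\gamma,1)$, choose a Borel map $q:\mathbb R^d\to S^{d-1}$ with finite range such that, for $x\ne0$, the point $q(x)$ depends only on $x/|x|$ and lies within $(\gamma'-\gamma)/2$ of it. Compose both arguments of the disambiguation with $q$. This gives a tame $h$ of VC dimension at most $k$ such that, for nonzero $x,y$,
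$$h_x(y)=0\ \text{ if }\langle x,y\rangle\ge\gamma'|x||y|,\qquad h_x(y)=1\ \text{ if }\langle x,y\rangle\le-\gamma'|x||y| .$$
Replacing $h(x,y)$ by $1-h(x,-y)$ if necessary, we may assume that $\mathbb E_0h\ge1/2$.

Let $\gamma_0\le1/e$ be a small absolute constant, fixed at the end of Case 3.

### Case 1: $\gamma\ge\gamma_0$

Put $\theta=(1-\gamma)/2$, $\gamma'=1-\theta$ and $\rho=1-\theta/16$. Let $X,Y$ be $\rho$-correlated. If $h(X,Y)=1$, then almost surely
$$2\theta\le\Big|\frac X{|X|}-\frac Y{|Y|}\Big|^2\le\frac{4|X-Y|^2}{|X|^2}.$$
So either $|X|^2\le d/2$ or $|X-Y|^2\ge\theta d/4$. Since $|X-Y|^2$ is distributed as $(\theta/8)\chi_d^2$, we get $\mathbb E_\rho h\le2e^{-cd}$.

Theorem 3 now gives $k\log(2k)\ge c(1-\gamma)d$. For $\gamma\ge\gamma_0$ the right side is at least $cK$. Hence $k\ge cK/\log(2+K)$.

### Case 2: $\gamma\le d^{-1/2}$

The rows indexed by $\{\pm d^{-1/2}\}^d$ shatter the standard basis. So $k\ge d$.

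### Case 3: $d^{-1/2}<\gamma<\gamma_0$

Put $\gamma'=2\gamma$ and $\lambda=\sqrt d/\gamma'$, so that $\lambda\le d$. Let $X$ be uniform on $S^{d-1}$, and let $B$ be an independent Brownian motion. For $0\le t\le1/2$, evaluate $u$ and $a$ at $(t,X,B_t)$, and set
$$w=u^de^{\lambda\langle X,B_t\rangle},\qquad M(t)=\mathbb E\,w,\qquad v=-\frac{(d-1)\,a}{\lambda\sqrt{1-t}} .$$
We show that $v$ approximates $X$ to within $O(\gamma)$ with probability $e^{-O(d)}$, and then apply (1).

Let $\pi$ have density $w/M$. A Gaussian shift gives
$$M(t)=e^{\lambda^2t/2}\,\mathbb E\,u_t(X,B_t+\lambda tX)^d .$$
Apply (2) with $p=d$ and $\beta=\lambda X$, shift back, and complete the square. The result is
$$(\log M)'=\frac{d\lambda^2}{2(d-1)}\mathbb E_\pi|X-v|^2-\frac{\lambda^2}{2(d-1)}\ \ge\ \frac{\lambda^2}2\,\mathbb E_\pi|X-v|^2-d.\tag{5}$$
Jensen's inequality gives $M(0)\ge2^{-d}$. So $M(t)\ge e^{-2d}$ on $[0,1/2]$.

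For unit $x$, the margin condition implies
$$h_x(y)\le\exp\Big(\frac{2\lambda}d\big(\gamma'|y|-\langle x,y\rangle\big)\Big).$$
Substitute $y=z+\sqrt{1-t}\,\zeta$ and use $\mathbb E\exp(2|\zeta|/\sqrt d+2|\langle x,\zeta\rangle|)\le C$. This gives
$$u_t(x,z)\le C\exp\Big(\frac{2|z|}{\sqrt d}-\frac{2\lambda}d\langle x,z\rangle\Big),\qquad\text{and hence}\qquad w\le u^{d/2}\,C^de^{\sqrt d|B_t|}.$$
It follows that
$$\mathbb E\,w^2\le e^{Cd},\qquad\mathbb E[w\mathbf 1_{u<\alpha}]\le\alpha^{d/2}e^{Cd}.\tag{6}$$

In particular $M(1/2)\le e^{Cd}$. By the mean value theorem and (5), some $t\in(0,1/2)$ satisfies
$$\mathbb E_\pi|X-v|^2\le Cd/\lambda^2\le C\gamma^2 .$$
Fix this $t$. By (6), there is an absolute $\alpha>0$ with $\pi(u<\alpha)\le1/4$. By Markov's inequality, the event
$$E=\{|X-v|\le C\gamma,\ u\ge\alpha\}$$
has $\pi(E)\ge1/4$ for a suitable $C$. Cauchy–Schwarz then gives
$$\mathbb P(E)\ge\frac{(M/4)^2}{\mathbb E\,w^2}\ge e^{-Cd}.$$

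Fix $z$ with $\mathbb P(E\mid B_t=z)\ge e^{-Cd}$. Under this conditioning, $X$ is still uniform. By (1), the set $\mathcal A_\alpha$ is covered by $d^{Ck}$ balls of radius $d^{-1/2}$. The map $a\mapsto v$ multiplies distances by at most $3\gamma\sqrt d$. Therefore $d^{Ck}$ balls of radius $C\gamma$ cover at least an $e^{-Cd}$ fraction of the sphere.

Each such ball covers at most a $(C\gamma)^{d-1}$ fraction. Thus
$$Ck\log d\ge(d-1)\log(1/\gamma)-Cd .$$
These constants do not depend on $\gamma_0$. For $\gamma_0$ small enough, the right side is at least $K/4$. Since $K\ge d$, we obtain $k\ge cK/\log(2+K)$.

This completes the proof of Theorem 1. ∎

*Remark.* The factor $\log(2k)$ in Theorem 3 cannot be removed. Without it, Case 1 would give $V(d,1/2)\ge cd$, contradicting Section 3.

## 6. The lower bound in Theorem 2

Let $h$ be a matrix as in the definition of $W(n,r)$, with VC dimension $k$. As before, we may assume that at least half of its entries are $1$. Put $p=A_1k\log n$, and suppose for a contradiction that
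$$r^2\ge A_2\,pn.\tag{7}$$
Here $A_1$ and then $A_2$ are sufficiently large absolute constants. In particular, $n$ and $r$ are large.

A *restriction* fixes both $x_i$ and $y_i$ for all $i$ in some set. If $m$ coordinates remain free, define
$$u(x)=\mathbb E_y\,h_x(y),\qquad L=-\log\mathbb E_x\,u(x)^p\in[0,\infty],$$
where both averages are uniform over the free coordinates. Initially $L\le p\log2$.

We will fix almost all coordinates, mostly with $x_i=y_i$, while keeping $L$ finite. Alternative (i) below is the density-restoring step familiar from lifting theorems [GLMWZ].

**Lemma 6.** Suppose that $m\ge1$, $L<\infty$ and $1/\log n\le\eta\le1$. Write $L^*$ for the value of $L$ after a further restriction. At least one of the following is possible.

1. Fix some number $s\ge1$ of further coordinates so that $L^*\le L-\eta s/16$.
2. Fix one further coordinate, with $x_i=y_i$, so that $e^{-L^*}\ge e^{-L}(1-R/m)$, where $R=(1+C\eta)L+Cp/\eta$.

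We refer to these as (i) and (ii).

*Proof.* Let $\pi(x)$ be proportional to $u(x)^p$. Let $D$ be its relative entropy with respect to the uniform distribution, and let $\ell=\mathbb E_\pi\log(1/u)$. As before, $L=D+p\ell$.

Suppose that some nonempty set $S$ and some $\sigma$ violate
$$\pi(x_S=\sigma)\le2^{-|S|}e^{\eta|S|/16}.\tag{8}$$
Then fixing $x_S=\sigma$ multiplies $\mathbb E\,u^p$ by at least $e^{\eta|S|/16}$. By convexity, some choice of $y_S$ does not decrease it. This gives (i). So assume that (8) always holds.

For $u(x)>0$, put $a_i(x)=\mathbb E_y[h_x(y)y_i]/u(x)\in[-1,1]$. Conditioning on $y_i=x_i$ multiplies $u(x)$ by $1+x_ia_i(x)$. By averaging over $i$ and over the common value of $x_i$ and $y_i$, it suffices to prove
$$\sum_i\mathbb E_\pi(1+x_ia_i)^p\ge m-R.\tag{9}$$

**Clustering the rows.** Let $J(x)$ record two things: the integer $j\ge1$ with $e^{-j}<u(x)\le e^{1-j}$, and a nearest point to the restricted row $h_x$ in an $L^1$-net of radius $e^{-j}/(4n)$ given by (T1). If $J(x)=J(x')$, then for every $i$,
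$$|a_i(x)-a_i(x')|\le2e^j\|h_x-h_{x'}\|_1\le1/n .$$
Under $\pi$, the Shannon entropy of $j$ is at most $\mathbb E_\pi j\le\ell+1$. So, for $A_1$ large,
$$H(J)\le Ck(\log n+\ell)\le(p+\eta p\ell)/16.\tag{10}$$

Let $\mu_i=\mathbb E_\pi[x_i\mid J]$. By (T3) and the chain rule,
$$\tfrac12\,\mathbb E_\pi\sum_i\mu_i^2\le D+H(J).\tag{11}$$

Let $S_J=\{i:\mu_i^2>\eta/4\}$, and fix a value of $J$. The conditional law of $x_{S_J}$ has relative entropy at least $\eta|S_J|/8$, by (T3). By (8), this relative entropy is at most $\eta|S_J|/16+\log(1/\pi(J))$. Hence
$$\mathbb E_\pi|S_J|\le16H(J)/\eta\le p/\eta+p\ell.\tag{12}$$

**Coordinates with small bias.** Condition on $J$ and take $i\notin S_J$. Write $\mu=\mu_i$, $\omega=1+\mu x_i$ and $\kappa=1/(p-1)$, and note that $\kappa\le\eta$.

Weighting by $1/\omega$ makes $x_i$ uniform, and $a_i$ is within $1/n$ of a constant. Therefore
$$\mathbb E[(1+x_ia_i)/\omega]\ge1-1/n .$$
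Direct calculation gives
$$\mathbb E\,\omega^{-1-\kappa}=\tfrac12\big((1+\mu)^{-\kappa}+(1-\mu)^{-\kappa}\big)=(1-\mu^2)^{-\kappa/2}\cosh(\kappa\operatorname{artanh}\mu).$$
By Hölder's inequality, the bound $\cosh z\le e^{z^2/2}$, and $\mu^2\le\eta/4$,
$$\begin{aligned}\mathbb E(1+x_ia_i)^p&\ge(1-1/n)^p\,(\mathbb E\,\omega^{-1-\kappa})^{-1/\kappa}\\&\ge(1-1/n)^p\sqrt{1-\mu^2}\;e^{-\kappa(\operatorname{artanh}\mu)^2/2}\\&\ge1-p/n-(1+C\eta)\mu^2/2 .\end{aligned}$$

The terms with $i\in S_J$ are nonnegative. Sum over $i$, average over $J$, and use (11) and (12). The left side of (9) is then at least
$$m-(p/\eta+p\ell)-p-(1+C\eta)(D+H(J)).$$
By (10) and $L=D+p\ell$, this is at least $m-R$. ∎

### Iterating the lemma

While $m>r/2$, apply Lemma 6 with
$$\eta=\eta(m)=\max\Big\{\sqrt{m/n},\ \frac r{2m},\ \frac1{\log n}\Big\}\le1 .$$
This choice satisfies
$$\sum_{r/2<m\le n}\frac{\eta(m)}m\le C,\qquad\sum_{r/2<m\le n}\frac1{\eta(m)}\le2n.\tag{13}$$

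We track the potential $\Phi=mL\ge0$, which is initially at most $pn$. A step of type (i) that fixes $s$ coordinates decreases $\Phi$ by at least $m\eta s/16\ge rs/32$.

Consider a step of type (ii), and suppose that $R/m\le\eta/2$. Then $L^*\le L+(1+\eta)R/m$, so the new potential satisfies
$$\Phi^*\le\Phi-L+(1+\eta)R\le\Big(1+\frac{C\eta}m\Big)\Phi+\frac{Cp}\eta.\tag{14}$$
Each value of $m$ occurs at most once. So, as long as the supposition has held at all earlier steps, (13) and (14) bound both $\Phi$ and the sum of its increases by $C_2pn$. Here $C_2$ is absolute and independent of $A_2$. Using $\eta\ge m/n$ and (7), at the current step we then have
$$\frac Rm\le\frac{Cpn}{m^2}\le\frac C{A_2}\cdot\frac{r^2}{m^2}\le\frac{4C}{A_2}\,\eta^2\le\frac\eta2,$$
for $A_2$ large. By induction, the supposition holds at every step.

The process therefore ends with $m\le r/2$ and $L<\infty$. Since $\Phi\ge0$, the steps of type (i) fix at most $32(C_2+1)pn/r\le r/2$ coordinates in total. All other fixed coordinates have $x_i=y_i$.

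Every pair $(x,y)$ in the final restriction is thus at Hamming distance at most $r$. This forces $u\equiv0$ and $L=\infty$, a contradiction. So (7) fails, which means that
$$k>\frac{r^2}{A_1A_2\,n\log n}.$$
Together with Section 3, this proves Theorem 2. ∎
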